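\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,url}

\newcommand{\pp}{\hat{\varphi}}
\newcommand{\sat}{{\rm sat}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Improved Lieberherr--Specker Bound for Max-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a CNF formula unit-conflict free (UCF) if $(x)$ and $(\bar x)$ are never both among its
clauses. Lieberherr and Specker (J.~ACM 28, 1981) proved that a fraction $\pp=(\sqrt5-1)/2$ of the
clauses of such a formula can be satisfied. Crowston, Gutin, Jones and Yeo (Algorithmica 64, 2012)
showed that, once a matching autarky has been removed, one gains a further $(2-3\pp)/2$ clauses per
variable, and used this to settle a conjecture of Mahajan and Raman. Their proof is an inductive
analysis of an algorithm with four cases.

We obtain the same theorem, with its optimal constant and a deterministic polynomial-time algorithm,
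from a single expectation. The random assignment is defined by a maximal matching and four
consecutive arcs of length $1-\pp$ on a circle.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a CNF formula $F=(V,C)$, where $C$ is a multiset of $m$ non-empty clauses and $V$ is the set
of variables occurring in them, and write $\sat(F)$ for the largest number of clauses that hold
under one truth assignment. Tossing a fair coin for each variable gives $\sat(F)\ge m/2$, and
\emph{conflicting} pairs $(x),(\bar x)$ show that no more is true in general. A formula without such
pairs is \emph{unit-conflict free (UCF)}. For these formulas Lieberherr and Specker \cite{LS} proved
the asymptotically tight bound $\sat(F)\ge\pp m$, where $\pp=(\sqrt5-1)/2$. Yannakakis \cite{Yan}
reproved it by tossing independent biased coins.

A formula is \emph{expanding} if every set $X$ of its variables meets at least $|X|$ clauses. Put
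$\gamma=(2-3\pp)/2$. Crowston, Gutin, Jones and Yeo \cite{CGJY} proved that
$\sat(F)\ge \pp|C|+\gamma|V|$ for every expanding UCF formula. From this they derived their main
theorem: in any UCF formula $F=(V,C)$ one can find, in polynomial time, a subformula $F'=(V',C')$
with
\[
\sat(F)\ge \pp|C|+(1-\pp)|C'|+\gamma|V\setminus V'|.
\]

Their motivation was the following problem of Mahajan and Raman \cite{MR}, in which either $r=1/2$,
or $r=\pp$ and the input is required to be UCF.

\begin{quote}
{\sc SAT-A($rm$)}\\
\emph{Instance:} A formula $F$ with $m$ clauses and an integer $k\ge0$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\sat(F)\ge rm+k$?
\end{quote}

\noindent
The theorem gives kernels with $O(k)$ variables for both values of $r$. For $r=\pp$, even
fixed-parameter tractability had only been conjectured in \cite{MR}.

The difficulty in \cite{CGJY} lies in a lemma about formulas whose clauses have the forms $(x)$ and
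$(\bar x\vee\bar y)$. It is proved there by an algorithm that assigns one, two or three variables at
a time, according to four cases, and then repairs the formula. The analysis needs two auxiliary
lemmas and an induction that tracks the variables lost in each repair. This is the only earlier
proof we know of, and it is the one described in the survey \cite{GYsurvey}.

We replace that argument by a random assignment under which every clause holds with probability at
least $\pp$, and at least $|V|/2$ clauses hold with probability at least $\pp+2\gamma$. Linearity of
expectation then finishes the proof. The reductions leading to the lemma are short and known
\cite{CGJY,FKS,LS,Sze}, and we prove them too. Apart from Hall's theorem and the computation of a
maximum bipartite matching, nothing is used without proof.

Several ideas in our argument have earlier sources. The bias $\pp$ is that of Yannakakis \cite{Yan}.
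Correlating the choices inside small blocks, while keeping different blocks independent, is a
familiar way to beat the average for {\sc Max-Cut}; see Haglin and Venkatesan \cite{HV} and Gutin
and Yeo \cite[Theorem 2.1]{GYcut}. Alon et al.\ \cite{AGKSY} used matchings and stars in an
auxiliary graph for {\sc Max-2-SAT} above $3m/4$, and Gutin, Jones, Scheder and Yeo \cite{GJSY}
proved an analogue of the theorem for 3-satisfiable formulas by a different probabilistic argument.
Sampling consecutive intervals with one random point is the idea of systematic sampling \cite{Mad}.
What we add is the choice of blocks and arcs in Section~\ref{sec:lemma}, which lets the variables
missed by a matching contribute as well and so reaches the exact constant $\gamma$.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:bound} reduces the main theorem to
Lemma~\ref{lem:compact}, whose proof occupies Section~\ref{sec:lemma}. The kernels are recovered in
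Section~\ref{sec:param}, and Section~\ref{sec:disc} contains closing remarks.

\section{Terminology, Notation and Basic Results}\label{sec:notation}

A clause is a non-empty set of literals. Copies of a clause count as different clauses; integer
weights are discussed at the end of Section~\ref{sec:bound}. A \emph{subformula} of $F=(V,C)$
consists of some of the clauses of $F$ and the variables occurring in them, and $F\setminus F'$ is
the subformula formed by the clauses outside $F'$. For $U\subseteq V$, let $F_U$ be the subformula
formed by the clauses in which a variable of $U$ occurs, and let $C_U$ be its multiset of clauses.
An \emph{autarky} is an assignment to a set $U\subseteq V$ that satisfies all of $C_U$. If there is
one, then, as no variable of $U$ occurs in $F\setminus F_U$,
\begin{equation}\label{eq:aut}
\sat(F)=|C_U|+\sat(F\setminus F_U).
\end{equation}

Let $B_F$ be the bipartite graph that joins each variable to the clauses in which it occurs. Given a
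matching in $B_F$, we write $c_x$ for the clause matched to $x$. Hall's theorem \cite{Hall} takes
the following form.

\begin{lemma}\label{lem:hall}
A formula $F=(V,C)$ is expanding exactly when some matching in $B_F$ covers $V$.
\end{lemma}

As in \cite{CGJY}, a formula is \emph{compact} if it contains $(x)$ for each of its variables $x$,
and all its non-unit clauses have the form $(\bar x\vee\bar y)$ with $x\ne y$, while no clause has
the form $(\bar x)$.

A \emph{proper kernel} for a parameterized problem is a polynomial-time map from instances to
equivalent instances that does not increase the parameter $k$ and whose output has size bounded by
a function of $k$.

\section{The Lower Bound for $\sat(F)$}\label{sec:bound}

We first pass to an expanding formula. The autarkies used for this go back to Aharoni and Linial
\cite{AL}, and the next statement is due to Fleischner, Kullmann and Szeider \cite{FKS}; see also
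\cite{Sze}.

\begin{theorem}\label{thm:aut}
For any formula $F=(V,C)$ one can find in polynomial time an autarky on a set $U\subseteq V$ such
that $F\setminus F_U$ is expanding and has variable set $V\setminus U$.
\end{theorem}

\begin{proof}
Take a maximum matching in $B_F$. Write $x\to y$ if $y$ is matched and $x$ occurs in $c_y$. Let $U$
consist of the unmatched variables and all variables reachable from them along arrows.

Let $c\in C_U$. There is a path $x_0\to\dots\to x_s$, with $s\ge 0$, such that $x_0$ is unmatched
and $x_s$ occurs in $c$. If $c$ were unmatched, we could enlarge the matching by giving $c_{x_i}$ to
$x_{i-1}$ for $1\le i\le s$, and $c$ to $x_s$. So $c=c_y$ for some $y$, and $y\in U$ because
$x_s\to y$.

Hence we get an autarky on $U$ by setting each matched $y\in U$ so as to satisfy $c_y$, and the rest
of $U$ arbitrarily. Moreover, each $y\notin U$ is matched and has $c_y\notin C_U$. Thus
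$F\setminus F_U$ has variable set $V\setminus U$, and the matching covers this set.
\end{proof}

The heart of the matter is the following statement (Lemma 4 in \cite{CGJY}), which we prove in
Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:compact}
Given a compact formula $F=(V,C)$, one can find in polynomial time an assignment satisfying at least
$\pp|C|+\gamma|V|$ clauses.
\end{lemma}

We extend it to expanding formulas by the reduction of \cite{CGJY}, which builds on \cite{LS}.

\begin{theorem}\label{thm:exp}
Given an expanding UCF formula $F=(V,C)$, one can find in polynomial time an assignment satisfying
at least $\pp|C|+\gamma|V|$ clauses.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hall}, we can find a matching in $B_F$ that covers $V$. For each variable $x$
that occurs in no unit clause, shorten $c_x$ to a single literal, $x$ or $\bar x$. Now every
variable occurs in a unit clause, and the formula is still UCF. After exchanging $x$ and $\bar x$
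where necessary, all unit clauses are positive. Next, shorten each clause that has a positive
literal to one such literal. Every other clause consists of at least two negative literals; shorten
it to two of them.

The resulting formula is compact and has $|V|$ variables and $|C|$ clauses, so
Lemma~\ref{lem:compact} applies to it. An assignment satisfying a shortened clause also satisfies
the original one, once the exchanges are undone.
\end{proof}

We arrive at the main theorem of \cite{CGJY}.

\begin{theorem}\label{thm:main}
Given a UCF formula $F=(V,C)$, one can find in polynomial time a possibly empty subformula
$F'=(V',C')$ and an assignment satisfying at least
\[
\pp|C|+(1-\pp)|C'|+\frac{2-3\pp}{2}\,|V\setminus V'|
\]
clauses of $F$.
\end{theorem}

\begin{proof}
Take $U$ from Theorem~\ref{thm:aut} and put $F'=F_U$, so that $U\subseteq V'$. Use the autarky on
$U$, and on $V\setminus U$ use the assignment that Theorem~\ref{thm:exp} gives for
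$F\setminus F_U$. At least $|C'|+\pp(|C|-|C'|)+\gamma|V\setminus U|$ clauses are satisfied.
\end{proof}

The running times stay polynomial if multiplicities are given as binary weights. Indeed, a matching
in $B_F$ uses at most $|V|$ copies of a clause, so further copies can be ignored when computing one.
At most $|V|$ copies are then shortened individually, and all other steps, including those of the
next section, treat the copies of a clause alike.

\section{Proof of Lemma \ref{lem:compact}}\label{sec:lemma}

Let $q=1-\pp\approx0.382$. From $\pp^2=1-\pp$ we get
\begin{equation}\label{eq:q}
q^2=3q-1=2\gamma \qquad\mbox{and}\qquad 2q=\pp+2\gamma .
\end{equation}
On the circle $\mathbb{R}/\mathbb{Z}$, take the consecutive arcs $A_i=[iq,(i+1)q)$ for $i=0,1,2,3$.
As $2q<1<3q$, two consecutive arcs are disjoint, while three wrap around the circle and overlap in
length $3q-1$. So, by (\ref{eq:q}),
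\begin{equation}\label{eq:arcs}
|A_i\cap A_{i+1}|=0 \qquad\mbox{and}\qquad |A_i\cap A_{i+2}|=q^2 .
\end{equation}
In other words, a uniformly random point never lies in two consecutive arcs, and it lies in $A_i$
and in $A_{i+2}$ independently.

\paragraph{Blocks and labels.}
Let $G$ be the graph on $V$ in which $xy$ is an edge if $(\bar x\vee\bar y)\in C$, and let $M$ be a
maximal matching in $G$. The vertices not covered by $M$ are pairwise non-adjacent. Each edge of $M$
starts a \emph{block}, and its two ends get the labels $1$ and $2$. Each uncovered vertex $x$ that
is not isolated picks a neighbour $p(x)$, which is necessarily covered, and joins the block of
$p(x)$. It gets label $0$ if $p(x)$ has label $1$, and label $3$ if $p(x)$ has label $2$.

A block has just one vertex labelled $1$ and one labelled $2$, and no two vertices with labels in
$\{0,3\}$ are adjacent. Therefore \emph{adjacent vertices in the same block have labels that differ
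by $1$ or $2$.}

\paragraph{The assignment.}
Choose a uniformly random point of the circle for each block, independently. Set a variable with
label $i$ to {\sc false} if the point of its block lies in $A_i$, and to {\sc true} otherwise. Set
the isolated variables to {\sc true}.

A clause $(x)$ holds with probability $1$ if $x$ is isolated, and with probability $1-q=\pp$
otherwise. A clause $(\bar x\vee\bar y)$ holds with probability
\[
2q-\Pr(x\mbox{ and }y\mbox{ are both {\sc false}}).
\]
If $x$ and $y$ are in the same block and have consecutive labels, this is $2q=\pp+2\gamma$, by
(\ref{eq:arcs}). Otherwise they are in different blocks or their labels differ by $2$. Then they are
independent, and the probability is $2q-q^2=\pp$.

So every clause holds with probability at least $\pp$, and the following distinct clauses hold with
probability at least $\pp+2\gamma$:
\begin{itemize}
\item for each edge $xy\in M$, the clause $(\bar x\vee\bar y)$;
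\item for each uncovered vertex $x$, the clause of the edge $xp(x)$, or the clause $(x)$ if $x$ is
isolated.
\end{itemize}
There are $|M|+(|V|-2|M|)=|V|-|M|$ of these. Since $|M|\le|V|/2$, the expected number of satisfied
clauses is at least
\begin{equation}\label{eq:strong}
\pp|C|+2\gamma(|V|-|M|)\ \ge\ \pp|C|+\gamma|V| .
\end{equation}

\paragraph{Derandomization.}
We use the method of conditional expectations \cite{AS}. The points $0,q,2q,3q,4q$ cut the circle
into five intervals, and the values in a block depend only on the interval containing its point.
Fix these intervals one block at a time, always choosing one that maximizes the conditional
expectation of the number of satisfied clauses; this quantity never decreases. A clause depends on
at most two blocks, so its conditional probability is a sum of at most $25$ terms. All these numbers
have the form $a+b\pp$ with integers $a,b$, so they can be added and compared exactly in polynomial
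time. \qed

\bigskip

As observed in \cite{CGJY}, the constant $\gamma$ is optimal. In the formula
$(x),(y),(\bar x\vee\bar y)$ only $2=3\pp+2\gamma$ clauses can be satisfied, and one may take any
number of disjoint copies.

\section{Parameterized Complexity Results}\label{sec:param}

For completeness we deduce the two kernels, by the argument of \cite{CGJY}.

\begin{theorem}\label{thm:kernel}
There are proper kernels with at most $(7+3\sqrt5)k$ variables for {\sc SAT-A($\pp m$)}, and with at
most $4k$ variables and $(2\sqrt5+4)k$ clauses for {\sc SAT-A($m/2$)}.
\end{theorem}

\begin{proof}
Let $r\in\{\pp,1/2\}$. Deleting a conflicting pair does not change $\sat(F)-m/2$, so in both
problems we may assume that $F$ is UCF. Let $F^*=F\setminus F_U$ be given by Theorem~\ref{thm:aut},
with $n^*$ variables and $m^*$ clauses. By (\ref{eq:aut}), the instance $(F,k)$ is equivalent to
$(F^*,k^*)$, where
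\[
k^*=k+\lceil rm\rceil-\lceil rm^*\rceil-(m-m^*)\le k .
\]
Whenever we learn the answer, we output a trivial instance. By Theorem~\ref{thm:exp}, the answer is
{\sc yes} unless
\begin{equation}\label{eq:no}
(\pp-r)m^*+\gamma n^*<k^* .
\end{equation}

For $r=\pp$, this gives $n^*<k/\gamma=(7+3\sqrt5)k$. If $m^*\ge2^{n^*}$, exhaustive search takes
polynomial time. Otherwise the size of $F^*$ is bounded by a function of $k$.

For $r=1/2$, it gives $m^*<k/(\pp-\frac12)=(2\sqrt5+4)k$. Lemma~\ref{lem:hall} implies
$\sat(F^*)\ge n^*$, so the answer is {\sc yes} unless $m^*>2(n^*-k^*)$. Substituting this in
(\ref{eq:no}) yields $(2\pp-1+\gamma)n^*<2\pp k^*$. As $2\pp-1+\gamma=\pp/2$, we get $n^*<4k$.
\end{proof}

\section{Discussion}\label{sec:disc}

The left side of (\ref{eq:strong}) is a lower bound on $\sat(F)$ for every compact formula $F$ and
every maximal matching $M$ of its graph. It exceeds the bound of Lemma~\ref{lem:compact} unless $M$
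is perfect. It is attained, for example, by the six-clause compact formula whose graph is a
triangle, where $\sat(F)=4=6\pp+4\gamma$.

The identity $3q-1=q^2$, which makes arcs two steps apart independent, is the equation
$\pp^2+\pp=1$ written in terms of $q$. The construction is therefore tied to the golden ratio. For
expanding formulas in which any three clauses are simultaneously satisfiable, it is shown in
\cite{GJSY} that $\sat(F)\ge\frac23|C|+\rho|V|$ with $\rho>0.0044$. We do not know whether a
correlated assignment of the present kind can give the best value of $\rho$.

\end{document}
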